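\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\Av}{\textup{Av}}

\begin{document}

\title[Nonrationality without analysis]{Nonrationality of most principal
permutation classes, without analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ona proved that for most patterns $q$, the generating function $A_q(z)$ of
$q$-avoiding permutations is not rational. We give a short proof that uses no
skew blocks, no convergence and no singularities. Placing a new maximum between
two avoiders shows that each coefficient of $zA_q(z)^2$ is at most the
corresponding coefficient of $A_q(z)$. If $A_q(z)$ were rational, then
B\'ezout's identity would express $A_q'(z)$ as a quadratic polynomial in
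$A_q(z)$. One comparison of coefficients shows that these two facts are
incompatible.
\end{abstract}

\maketitle

\section{Introduction}

Let $p=p_1p_2\cdots p_n$ and $q=q_1q_2\cdots q_k$ be permutations. A {\em copy}
of the pattern $q$ in $p$ is a subsequence of $k$ entries of $p$ that are in the
same relative order as the entries of $q$. If there is no such subsequence, then
$p$ {\em avoids} $q$. For instance, 264 is a copy of 132 in 526143, while 453612
avoids 132. We write $\Av_n(q)$ for the number of $q$-avoiding permutations of
length $n$, so that $\Av_0(q)=1$, and we set
\[A_q(z)=\sum_{n\geq 0}\Av_n(q)z^n.\]
Two patterns are {\em Wilf-equivalent} if they have the same generating
function. Background on these notions can be found in \cite{combperm}.

The main theorem of B\'ona's paper \cite{bona} states that $A_q(z)$ is not
rational if $\{q_1,q_k\}\neq\{1,k\}$, or if $q$ is Wilf-equivalent to a pattern
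with that property. The proof given there cuts permutations into skew blocks,
whose definition we recall in Section \ref{broader}. An injection and a case
analysis show that avoiders with two blocks are no more numerous than avoiders
with one block. An argument of Pemantle, carried out near a pole of a rational
function, then finishes the proof. B\'ona and Burstein \cite{burstein} deduced
from the same inequality that $A_q(z)$ is finite at its radius of convergence.

The shortest earlier proof that we know of can be assembled from Sections 1 and
6 of the recent preprint \cite{blocks}, whose main subject is the pattern 1324.
Let $B(z)$ count the avoiders that have one skew block. After a symmetry
reduction, the block decomposition gives $A_q(z)=1/(1-B(z))$, and appending a new
maximum shows that $zA_q(z)\leq B(z)$ coefficientwise. Therefore,
$rA_q(r)\leq B(r)<1$ for all positive $r$ below the radius of convergence $R$ of
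$A_q(z)$. By Pringsheim's theorem, $R$ is a singularity, and the bound shows that
it is not a pole.

In this paper, we prove the theorem of \cite{bona} in full, without the block
decomposition, without the series $B(z)$, and without analysis. All our power
series are formal, and the only outside fact that we need is B\'ezout's identity
for polynomials. The proof has two steps. In Section \ref{seccomb}, we show that
the coefficient of $z^{n-1}$ in $A_q(z)^2$ is at most $\Av_n(q)$. In Section
\ref{secnonrat}, we show that the derivative of a rational power series is a
quadratic polynomial in that series. So rationality would imply that
$n\Av_n(q)\leq C\Av_n(q)$ for some constant $C$ and all $n$.

The inequality in the first step is not new. It occurs in the proof of
\cite[Theorem 6.2]{blocks}, where it is derived from the block decomposition and
used to bound the expected number of blocks. We read it off directly from the
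textbook decomposition of 132-avoiding permutations. The idea of comparing a
rational series with its square is Pemantle's \cite[Section 5]{bona}. Our
contribution is to make that comparison by an algebraic identity. The identity is
elementary and may well be folklore, but we have not seen it used for this
purpose.

Section \ref{broader}, which is not needed for the main theorem, collects some
byproducts. These include a proof of the monotonicity theorem of \cite{bona} that
needs no case analysis.

\section{Preliminaries}

The {\em reverse} of $q$ is $q_k\cdots q_2q_1$, and the {\em complement} of $q$
is obtained by replacing each entry $q_i$ with $k+1-q_i$. Both patterns are
Wilf-equivalent to $q$, as we see by applying the same operation to every
avoider.

\begin{proposition} \label{normal}
If $\{q_1,q_k\}\neq\{1,k\}$, then $q$ is Wilf-equivalent to a pattern
$v=v_1v_2\cdots v_k$ that satisfies $v_1<v_k<k$.
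\end{proposition}

\begin{proof}
At least one of $1$ and $k$ is at neither end of $q$. Taking the complement if
necessary, we can assume that $k$ is at neither end. Then, taking the reverse if
necessary, we make the first entry smaller than the last one.
\end{proof}

\section{From the pattern 132 to most patterns} \label{seccomb}

The 132-avoiding permutations of length $n$ are precisely the permutations
$L\,n\,R$ in which $L$ and $R$ avoid 132, and each entry of $L$ is larger than
each entry of $R$. This is the usual way to obtain the Catalan recurrence
\cite[Chapter 4]{combperm}. One half of this description is valid for all the
patterns provided by Proposition \ref{normal}.

\begin{lemma} \label{catalan}
Let $q_1<q_k<k$, and let $a_n=\Av_n(q)$. Then for all $n\geq 1$, we have
\begin{equation} \label{conv}
\sum_{i=0}^{n-1}a_ia_{n-1-i}\leq a_n.
\end{equation}
\end{lemma}

\begin{proof}
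The left-hand side counts the permutations $L\,n\,R$ of length $n$ in which the
(possibly empty) strings $L$ and $R$ avoid $q$, and each entry of $L$ is larger
than each entry of $R$. Here $i$ is the length of $L$. It suffices to show that
these permutations avoid $q$.

Suppose that one of them contains a copy of $q$ that starts in $x$ and ends in
$y$. Neither $x$ nor $y$ is the largest entry of the copy, so neither is $n$. As
$x<y$, we cannot have $x$ in $L$ and $y$ in $R$. So $x$ and $y$ are both in $L$
or both in $R$. Then so is the entire copy, which is a contradiction.
\end{proof}

\section{Why rationality is impossible} \label{secnonrat}

A power series $F$ is {\em rational} if $QF=P$ for some polynomials $P$ and
$Q\neq 0$.

\begin{lemma} \label{riccati}
If $F$ is a rational power series, then there are polynomials $f_0$, $f_1$ and
$f_2$ in $z$ so that
\begin{equation} \label{quad}
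F'=f_0+f_1F+f_2F^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $QF=P$, with $P$ and $Q$ relatively prime. By B\'ezout's identity, there are
polynomials $U$ and $V$ so that $UP+VQ=1$, that is, $(UF+V)Q=1$. Differentiating
$QF=P$ gives $QF'=P'-Q'F$. Multiplying this by $UF+V$, we get
\[F'=(UF+V)(P'-Q'F).\qedhere\]
\end{proof}

\begin{example}
If $F=(1-z)/(1-2z)$, then we can take $U=2$ and $V=-1$, and we get
$F'=(2F-1)^2$.
\end{example}

We are ready to prove the main theorem, which is \cite[Theorem 5.1]{bona}.

\begin{theorem} \label{main}
Let $q$ be a pattern of length $k$. If $\{q_1,q_k\}\neq\{1,k\}$, or if $q$ is
Wilf-equivalent to a pattern with that property, then $A_q(z)$ is not rational.
\end{theorem}

\begin{proof}
By Proposition \ref{normal}, we can assume that $q_1<q_k<k$. Write $A=A_q(z)$ and
$a_n=\Av_n(q)$, and let $[z^m]$ denote the extraction of the coefficient of
$z^m$. As $a_0=1$, inequality \eqref{conv} gives
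\[a_m\leq [z^m]A^2\leq a_{m+1}\qquad (m\geq 0).\]
In particular, $1=a_0\leq a_1\leq a_2\leq\cdots$. So in each of the three series
$1$, $A$ and $A^2$, all coefficients of degree less than $n$ lie between $0$ and
$a_n$.

Now suppose that $A$ is rational. Apply Lemma \ref{riccati} to $A$, and let $C$ be
the sum of the absolute values of all coefficients of $f_0$, $f_1$ and $f_2$. Then
for all $n\geq 1$,
\[na_n=[z^{n-1}]A'=[z^{n-1}]\left(f_0+f_1A+f_2A^2\right)\leq Ca_n.\]
This is false as soon as $n>C$.
\end{proof}

\section{Broader context} \label{broader}

\subsection{Riccati equations}
An equation of the form \eqref{quad} is called a Riccati equation. Our proof shows
that for the patterns of Theorem \ref{main}, the series $A_q(z)$ satisfies no such
equation with polynomial coefficients. As Lemma \ref{catalan} applies to each
forbidden pattern separately, the same holds for permutations avoiding any set of
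patterns that all satisfy $q_1<q_k<k$, where $k$ may vary with $q$.

The proof is also effective, since its last display only involves
$a_0,a_1,\ldots,a_n$. Given a rational power series $F$, we can compute $C$ by the
Euclidean algorithm. Then $F$ and $A_q(z)$ must differ in a coefficient of degree
at most $C+1$.

\subsection{Skew blocks}
Let us cut a permutation at every place where all entries on the left are larger
than all entries on the right. The resulting strings are its {\em skew blocks},
and a permutation with only one skew block is {\em skew indecomposable}. Let
$\Av_{n,\ell}(q)$ be the number of $q$-avoiding permutations of length $n$ with
$\ell$ skew blocks.

The main tool of \cite{bona} is the following theorem, which we did not need. The
injection below is the one in \cite[Lemma 4.1]{bona}, with the roles of positions
and values interchanged. Proposition \ref{normal} makes it work for all patterns
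at once.

\begin{theorem}
Let $q$ be a skew indecomposable pattern that satisfies the hypothesis of Theorem
\ref{main}. Then $\Av_{n,\ell+1}(q)\leq\Av_{n,\ell}(q)$ for all positive integers
$n$ and $\ell$.
\end{theorem}

\begin{proof}
A permutation avoids a skew indecomposable pattern if and only if each of its skew
blocks does. So if $B(z)=\sum_{n}\Av_{n,1}(q)z^n$, then
$\sum_n\Av_{n,\ell}(q)z^n=B(z)^\ell$ and $A_q(z)=1/(1-B(z))$. Therefore, as
observed in \cite{bona}, the series $A_q(z)$ determines the numbers
$\Av_{n,\ell}(q)$. Any pattern whose first entry is smaller than its last entry is
skew indecomposable, so by Proposition \ref{normal}, we can assume that
$q_1<q_k<k$.

Let $p$ be a $q$-avoiding permutation of length $n$ with skew blocks
$s_1,\ldots,s_{\ell+1}$. Obtain $p'$ by replacing the largest entry $x$ of $s_2$
with $n$, and subtracting 1 from each entry of $s_1$. The only pairs whose
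relative order changes consist of $x$ and an entry of $s_1$. So a copy of $q$ in
$p'$ would start in $s_1$ and contain $n$. As $q_k<k$, it would end to the right of
$n$, in an entry that is smaller than all entries of $s_1$. This contradicts
$q_1<q_k$, so $p'$ avoids $q$.

Each $s_i$ keeps its pattern, the cut after $s_1$ disappears, and the other cuts
remain. So $p'$ has $\ell$ skew blocks. Finally, if we delete $n$ from $p'$, then
the first skew block of the remaining permutation is the lowered block $s_1$. So
$p'$ determines the length of $s_1$, and hence it determines $p$.
\end{proof}

\section{Further directions}

The construction in Lemma \ref{catalan} fails for patterns that start in 1 and end
in $k$. For example, $L=132$ and an empty $R$ produce 1324. We make no new claim
about these patterns. The preprint \cite{remaining} presents an argument for their
nonrationality that is based on supercritical sequences and a ratio limit theorem.
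It relies on \cite{bona} for the patterns that we have treated here.

Inequality \eqref{conv} itself can hold even when our construction fails. By
Theorem 5.1 and the proof of Theorem 6.2 in \cite{blocks}, it holds for 1324, and
more generally whenever $q_1=1$, $q_k=k$, and the reverse of $q_2\cdots q_{k-1}$
is skew indecomposable. The injection used there is considerably more involved.
Does \eqref{conv} hold for every pattern of length at least three? If it does,
then the argument of Section \ref{secnonrat} applies to all these patterns without
any change.

\end{document}
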